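\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A cascade of discontinuous $k$-core transitions in scale-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In hypergraph $(k,n)$-core percolation the loss of a node destroys every hyperedge containing it. The existing message-passing theory describes cores that hold a finite fraction of the $N$ nodes. On scale-free hypergraphs with degree exponent $2<\gamma<2+1/(n-1)$ it gives a zero threshold followed by a smooth power law. We prove that, when hyperedges cannot be repeated, this power law conceals a cascade of sharp transitions, and we obtain the asymptotic size of the core along the cascade. The core is born on hyperedges of an optimal cardinality, which need not be the smallest one. It then passes to each smaller cardinality in turn. At each passage its size is multiplied by a power of $N$, while the fraction of intact hyperedges changes by an arbitrarily small relative amount. The number of possible steps grows as $(\gamma-2)^{-1/2}$ when $\gamma$ approaches $2$. The proof derives message-passing equations for cores of vanishing density directly from the pruning algorithm, without assuming tree-like neighborhoods.
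\end{abstract}

\maketitle

\section{Introduction}

Hypergraphs describe systems in which interactions involve groups of nodes, and their robustness can be very different from that of pairwise networks \cite{book,review}. A basic measure of robustness is the $k$-core, the part of a network that survives the repeated removal of nodes of degree less than $k$.

For hypergraphs there is more than one such pruning process. In the factor graph problem \cite{lee} a hyperedge shrinks when it loses a node. Bianconi and Dorogovtsev \cite{BD} studied the problem in which the hyperedge is destroyed. They derived message-passing equations for the resulting $(k,n)$-core and found a hybrid transition, except for $(k,n)=(2,2)$, where a continuous line and a tricritical point also occur. Jang, Min and Bianconi \cite{anchor} have interpolated between the two problems by means of anchor nodes, and Ref.~\cite{sun} examines the effect of heterogeneity on hypergraph percolation. Limit theorems for cores are known for uniform hypergraphs, for graphs with given degrees, and for inhomogeneous and multitype random graphs \cite{cooper,molloy,JL,riordan,WP}. These theories compute the fraction of nodes in the core as $N\to\infty$ at fixed damage.

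When hubs drive the threshold to zero, this limit does not show how the core forms. For graphs, Dorogovtsev, Goltsev and Mendes \cite{DGM} found the vanishing threshold at $\gamma<3$ and estimated finite-size effects by inserting a degree cutoff in the tree equations. The closest rigorous work is that of Bhamidi, Dhara and van der Hofstad \cite{tiny}. They showed that in scale-free graphs without multiple edges a sublinear giant component appears at a sharp threshold of order $N^{-(3-\gamma)/2}$.

Here we solve the $(k,n)$-core problem of Ref.~\cite{BD} on scale-free hypergraphs with distinct hyperedges, for every $k\ge2$ and any finite set of cardinalities. We find a kind of transition that is absent from the phase diagrams of Refs.~\cite{BD,anchor} and has no counterpart in graphs. Among a few hubs there is room for more distinct large hyperedges than small ones. The first core can therefore be made of large hyperedges. When a smaller cardinality becomes able to sustain a core, it sustains a much larger one. The size and the composition of the core then change abruptly. The precise result is stated in Sec.~\ref{s:cascade}.

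Section~\ref{s:overview} recalls the problem and its solution at fixed damage. Section~\ref{s:scales} introduces the scales set by the hubs. In Sec.~\ref{s:mp} we derive message-passing equations for sublinear cores. In Sec.~\ref{s:critical} we use them to establish the cascade, and Sec.~\ref{s:end} concludes.

\section{Overview of $(k,n)$-core percolation on hypergraphs}
\label{s:overview}

\subsection{The $(k,n)$-core and its pruning algorithm}

Fix $k,n\ge2$. Independently, each node is intact with probability $p_N$ and each hyperedge with probability $p\equiv p_H$. Removing a node always removes its hyperedges. The first-neighbor algorithm of Ref.~\cite{BD} is equivalent to the following.
\begin{itemize}
\item[(1)] Remove the damaged nodes, the damaged hyperedges, and the hyperedges with fewer than $n$ nodes.
\item[(2)] Remove nodes of degree less than $k$ until there are none.
\end{itemize}
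We call the remainder the core, and denote its number of nodes by $N_{kn}$. Reference~\cite{BD} keeps only its giant component. We will show that the two conventions give the same asymptotic size.

\subsection{Scale-free hypergraphs}

Fix $\gamma>2$, and give node $i=1,\dots,N$ the weight $w_i=(N/i)^b$, where
\be
b=\frac1{\gamma-1},\qquad a=1-b=\frac{\gamma-2}{\gamma-1}.
\ee
Fix a finite set of cardinalities $m_1<m_2<\dots<\bar m$ and constants $z_m>0$. Because of step (1), we may take $m_1=n$. For each of these cardinalities, every set $\alpha$ of $m$ nodes is independently a hyperedge with probability
\be
\min\Big\{1,\ z_mN^{1-m}\prod_{i\in\alpha}w_i\Big\}.
\label{model}
\ee
This is the hypergraph version of the Chung--Lu model \cite{CL}. Its limiting degree distribution is mixed Poisson with tail $P(q)\propto q^{-\gamma}$, and its cardinality distribution is $Q(m)\propto z_ma^{-m}/m!$.

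\subsection{The $(k,n)$-core at fixed damage}

Let $\pi_d(u)$ be the probability that a Poisson variable of mean $u$ is at least $d$. For this ensemble the equations of Ref.~\cite{BD} for the two average messages, suitably normalized, read
\be
U=p\sum_m\frac{z_my^{m-1}}{(m-1)!},\qquad
y=p_N\int_0^1x^{-b}\pi_{k-1}(Ux^{-b})\,dx .
\label{fixed}
\ee
The fraction of nodes in the core is $p_N\int_0^1\pi_k(Ux^{-b})\,dx$.

If $na>1$, the bound $\pi_{k-1}(u)\le u^{1/(n-1)}$ gives $y^{n-1}=O(U)$, so there is no nonzero solution at small $p$. We assume from now on that
\be
na<1,\qquad\text{that is,}\qquad \gamma<2+\frac1{n-1}.
\ee
In particular $b>1/2\ge1/k$. The substitution $u=Ux^{-b}$ and an integration by parts give
\be
\int_0^\infty x^{-b}\pi_{k-1}(Ux^{-b})\,dx=I\,U^{\gamma-2},\qquad
\int_0^\infty \pi_{k}(Ux^{-b})\,dx=I'U^{\gamma-1},
\label{integrals}
\ee
with $I'=\Gamma(k+1-\gamma)/(k-1)!$ and $I=(k-1)I'/a$. Thus $y\sim p_NIU^{\gamma-2}$ as $U\to0$, and Eq.~\eqref{fixed} has a nonzero solution for every $p>0$. For $ma<1$ define
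\be
A_m=p_NN\,I'\left[\frac{z_m\,p\,(p_NI)^{m-1}}{(m-1)!}\right]^{1/(1-ma)} .
\label{Am}
\ee
At small $p$, Eq.~\eqref{fixed} predicts $N_{kn}\sim A_n$. This is a single power law, governed by the smallest cardinality.

\section{Hub scales of scale-free hypergraphs}
\label{s:scales}

We now let $p\to0$ as $N\to\infty$. We allow $p_N\asymp N^{-\zeta}$ with fixed $\zeta\ge0$, where $\asymp$ denotes equality up to constant factors. An event holds with high probability (whp) if its probability tends to one. The letters $c,C$ denote positive constants that may change from line to line.

Number the intact nodes $1,\dots,N'$ in order of decreasing weight, so that $N'\sim p_NN$. Let $\rho_i$ be $p_N$ times the original index of the $i$th one. Its increments are independent, with mean $1$ and variance at most $1$, and $\mathbb P(\rho_1<x)\le x$. By Kolmogorov's inequality on dyadic ranges of $i$, the bounds
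\be
\rho_i\ge i/C,\qquad |\rho_i-i|\le Ci^{2/3}\qquad\text{for all } i
\label{ranks}
\ee
hold with probability arbitrarily close to one if $C$ is large. It is therefore enough to fix the intact nodes and assume Eq.~\eqref{ranks}.

The probability that $i_1,\dots,i_m$ form an intact hyperedge is
\be
p(i_1,\dots,i_m)=p\min\Big\{1,\prod_{l=1}^m(L_m/\rho_{i_l})^b\Big\},\qquad
L_m=p_N\big(z_mN^{1-ma}\big)^{1/(mb)} .
\label{prob}
\ee
So $L_m$ is the number of hubs among which hyperedges of cardinality $m$ saturate. The degree of a hub within this group is of order
\be
\lambda_m=pL_m^{m-1}.
\ee
We have $L_m\asymp N^{\ell_m}$ and $\lambda_m\asymp pN^{\eta_m}$, where
\be
\ell_m=\frac{\gamma-1}{m}-(\gamma-2)-\zeta,\qquad \eta_m=(m-1)\ell_m .
\label{exponents}
\ee

We make two assumptions. The first is $\ell_n>0$, which for $\zeta=0$ is just $na<1$. The second is that $\eta_m$ attains its maximum at only one of the cardinalities present, denoted $m_r$. For given $\zeta$ this excludes finitely many values of $\gamma$. Since $\eta_m$ is strictly concave in $m$,
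\be
0<\eta_{m_1}<\eta_{m_2}<\dots<\eta_{m_r}.
\label{order}
\ee
In particular $\ell_{m_j}>0$ and $m_ja<1$ for $j\le r$.

On a general scale $s$, Eq.~\eqref{prob} takes the form
\be
s^{m-1}p(i_1,\dots,i_m)=\min\Big\{ps^{m-1},\ B_m(s)\prod_l(s/\rho_{i_l})^b\Big\},
\label{rescaled}
\ee
with
\be
B_m(s)=\lambda_m\Big(\frac s{L_m}\Big)^{ma-1}
=z_m\,p\,p_N^{m-1}\Big(\frac{s}{p_NN}\Big)^{ma-1}.
\label{B}
\ee
For $m\le m_r$ and $i_l=\lceil sx_l\rceil$, the right side of Eq.~\eqref{rescaled} converges to a kernel $K$ in two cases:
\begin{align}
\lambda_m\to\lambda\in(0,\infty):&\quad s=L_m,
& K&=\lambda\min\Big\{1,\prod_lx_l^{-b}\Big\},\label{caseW}\\
\lambda_m\to\infty:&\quad s=L_m\lambda_m^{1/(1-ma)},
& K&=\prod_lx_l^{-b}.\label{caseP}
\end{align}
In both cases the convergence is locally uniform on $(0,\infty)^m$ and is dominated by $C\prod_lx_l^{-b}$. Moreover $B_m(s)\asymp1$, $s\ge N^c$ and $s=o(N')$.

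\section{Message-passing equations for cores of vanishing density}
\label{s:mp}

\subsection{The pruning algorithm with random labels}

We first consider a \emph{block hypergraph}. Its nodes are divided into $O(\log^2N)$ classes $g$ of sizes $N_g$. A type is an ordered list of classes $\tau=(g_1,\dots,g_m)$. There are $M_\tau$ hyperedges of type $\tau$, where
\be
\omega\le M_\tau\le N^{\bar m+1},\qquad \omega=(\log N)^{2\bar m+4}.
\ee
Slot $l$ of each such hyperedge is filled by an independent uniform node of class $g_l$. Repetitions are allowed, and degrees count multiplicities. Equivalently, for each \emph{channel} $(\tau,l)$ we place $M_\tau$ stubs on independent uniform nodes of $g_l$, and match them uniformly to the $l$th slots of the hyperedges of type $\tau$.

We reveal the matchings during the pruning, adapting the method of random lifetimes of Janson and Luczak \cite{JL}. Give every stub and every slot an independent label, uniform in $[0,1]$. Call a node doomed if it has fewer than $k$ remaining stubs. Repeat the following steps while a doomed node has a remaining stub.
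\begin{itemize}
\item[(1)] Choose such a stub without looking at its label. If its channel is $(\tau,l)$, match it to the remaining hyperedge of type $\tau$ whose $l$th slot has the largest label. Set $W_{\tau l}$ equal to that label.
\item[(2)] Match each other slot $l'$ of this hyperedge to the remaining stub of channel $(\tau,l')$ with the largest label. Set $V_{\tau l'}$ equal to that label.
\item[(3)] Remove the hyperedge and its stubs.
\end{itemize}
Initially all the cutoffs $V_{\tau l},W_{\tau l}$ equal $1$. Given the past, the labels of the remaining stubs and slots are independent and uniform below their cutoffs. Each partner is therefore chosen uniformly. The algorithm prunes a correctly distributed block hypergraph and stops at its core.

\subsection{Derivation of the message-passing equations}
\label{s:derivation}

At any stage, let $E_\tau$ be the number of remaining hyperedges of type $\tau$. Let $Y_{\tau l}$ be the number of remaining stubs of channel $(\tau,l)$ on nodes that are not doomed, and let $Z$ be the number of these nodes. Put
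\be
u_g=\frac1{N_g}\sum_{(\tau,l):\,g_l=g}M_\tau V_{\tau l},\qquad \beta_g=\pi_{k-1}(u_g).
\label{ug}
\ee
Write $x\approx y$ for $x=(1+o(1))y+O(\omega)$. We claim that whp, uniformly over all stages and channels,
\be
E_\tau\approx M_\tau\prod_lW_{\tau l},\quad
E_\tau\approx M_\tau V_{\tau l}W_{\tau l},\quad
Y_{\tau l}\approx M_\tau V_{\tau l}\beta_{g_l},\quad
Z\approx\sum_gN_g\pi_k(u_g).
\label{four}
\ee

A hyperedge remains exactly when all its slot labels are below their cutoffs. Until a node is doomed, its remaining stubs are exactly those below their cutoffs. Hence a node is not doomed exactly when it has at least $k$ stubs below their cutoffs. This expresses $E_\tau$, $Y_{\tau l}$ and $Z$ as monotone functions of the cutoffs.

For fixed cutoffs, their expectations are, up to factors $1+o(1)$, the right sides of the first, third and fourth relations. Indeed, the number of stubs below the cutoffs at a node of class $g$ is a sum of independent indicators. It has mean $u_g$, and each indicator has probability at most $u_g/\omega$. For fixed $d$, such a sum is at least $d$ with probability $(1+o(1))\pi_d(u_g)$, uniformly in $u_g$. This follows from inclusion--exclusion when $u_g\to0$, from the Poisson limit when $u_g$ has a finite positive limit, and from Chebyshev's inequality when $u_g\to\infty$. Omitting one stub, as is needed for $Y_{\tau l}$, changes the mean by a factor $1+o(1)$.

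Each of these counts $F$ changes by at most $2k$ when one stub or slot is resampled. Moreover, $F\ge x$ can be certified by $O(x)$ stubs or slots. Talagrand's inequality \cite{talagrand} for such functions gives
\be
\mathbb P(|F-\mathbb EF|>t)\le C\exp\Big(-\frac{ct^2}{\mathbb EF+t}\Big).
\ee
With $t=\mathbb EF/\log N+\omega$, the bound is at most $Ce^{-c\omega/\log N}$. A grid of mesh $N^{-\bar m-2}$ for all the cutoffs has $\exp[O((\log N)^{2\bar m+1})]$ points. A union bound and monotonicity prove the three relations for all cutoffs simultaneously.

For the second relation, consider a step that removes one of $E$ remaining hyperedges of type $\tau$. For each $l$, exactly one of $V_{\tau l}$ and $W_{\tau l}$ changes. It is multiplied by the maximum of $E$ uniform variables, independently of the past. The successive values of $V_{\tau l}W_{\tau l}$ are thus distributed as the decreasing order statistics of $M_\tau$ uniform variables, with $E_\tau$ of them below the current value. The same concentration bound completes the proof of Eq.~\eqref{four}.

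At all stages $Y_{\tau l}\le E_\tau$, with equality at the end. This has two consequences.

\emph{Upper bound.} Write $x\lesssim y$ for $x\le(1+o(1))y+(\log N)^C$. If $E_\tau\ge\omega^2$ at the end, Eq.~\eqref{four} gives $W_{\tau l}=(1+o(1))\beta_{g_l}$. Whether or not $E_\tau\ge\omega^2$, the final state therefore satisfies
\be
E_\tau\lesssim M_\tau\prod_l\beta_{g_l},\qquad
N_g\beta_gu_g\lesssim\sum_{(\tau,l):\,g_l=g}M_\tau\prod_{l'}\beta_{g_{l'}} .
\label{blockupper}
\ee
The second inequality follows from the first, Eq.~\eqref{ug} and $Y_{\tau l}=E_\tau$.

\emph{Lower bound.} Suppose that the number of classes is fixed, and that $N_g/s$ and $M_\tau/s$ have positive limits for some $s\ge N^c$. Suppose that constants $\hat\beta_g\in(0,1)$ satisfy
\be
\hat\beta_g<\pi_{k-1}(\hat u_g),\qquad
\hat u_g=\lim\frac1{N_g}\sum_{(\tau,l):\,g_l=g}M_\tau\prod_{l'\ne l}\hat\beta_{g_{l'}} .
\label{strict}
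\ee
As long as $W_{\tau l}\ge\hat\beta_{g_l}$ in every channel, all $E_\tau$ are of order $s$. By Eq.~\eqref{four}, the cutoffs then move by $o(1)$ in each step, and $V_{\tau l}=\prod_{l'\ne l}W_{\tau l'}+o(1)$. So $u_g\ge\hat u_g-o(1)$, up to and including the first step at which some $W_{\tau l}<\hat\beta_{g_l}$. At that step, $Y_{\tau l}\le E_\tau$ would give $W_{\tau l}\ge\pi_{k-1}(\hat u_{g_l})-o(1)$, contradicting Eq.~\eqref{strict}. There is thus no such step, and whp the number of nodes in the core is at least
\be
\sum_gN_g\pi_k(\hat u_g)-o(s).
\label{blocklower}
\ee

\subsection{The message-passing equations on a scale-free hypergraph}

Group the intact nodes by placing $\rho_i$ in geometric intervals of ratio $1+1/\log N$. This gives $O(\log^2N)$ classes, and Eq.~\eqref{prob} varies by a factor $1+o(1)$ within each type. Let $\bar p_\tau\le p$ be its maximum on type $\tau$.

Generate a Poisson number of hyperedges of each type, with mean $\mu_\tau=-\log(1-\bar p_\tau)\prod_lN_{g_l}/m!$. Each set of $m$ nodes then appears independently, with probability at least that in Eq.~\eqref{prob}. Hence the damaged hypergraph can be coupled to lie whp inside the block hypergraph with $M_\tau=\lceil(1+1/\log N)\mu_\tau+\omega\rceil$. Cores are monotone under inclusion, so we can apply Eq.~\eqref{blockupper}.

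Assign to each node $i$ the final values $u_i$ and $\beta_i=\pi_{k-1}(u_i)$ of its class. Define
\be
t_{m,i}=\frac1{(m-1)!}\sum_{i_2,\dots,i_m}p(i,i_2,\dots,i_m)\,\beta_{i_2}\cdots\beta_{i_m},\qquad
X_m=\sum_i\beta_it_{m,i},\qquad X=\sum_i\beta_iu_i,
\ee
where the first sum includes repeated indices. Since $p\to0$, we obtain whp
\be
\beta_iu_i\le(1+o(1))\,\beta_i\sum_mt_{m,i}+\xi_i,\qquad
\xi_i\ge0,\qquad \sum_i\xi_i\le(\log N)^C .
\label{MP}
\ee
In addition, the core has $\lesssim X_m/m$ hyperedges of cardinality $m$, and
\be
N_{kn}\lesssim\sum_i\pi_k(u_i)\le X\lesssim\sum_mX_m .
\label{sizes}
\ee
The middle inequality uses $\pi_k(u)\le u\pi_{k-1}(u)$. The upper bounds below rest on deterministic consequences of these relations. We may suppose $X\ge1$, since otherwise the core has only polylogarithmic size.

\subsection{The contribution of each cardinality}

From $\beta_i\le u_i^{k-1}$ we get $\sum_i\beta_i^{k/(k-1)}\le X$. Let $1/k<\sigma\le b$ and $J\ge1$. The bound $\beta_i\le1$ and H\"older's inequality give, respectively,
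\be
\sum_{i\le J}\beta_ii^{-\sigma}\le CJ^{1-\sigma},\qquad
\sum_{i>J}\beta_ii^{-\sigma}\le CX^{1-1/k}J^{1/k-\sigma}.
\label{holder}
\ee
Take $J=X$, and use $\min\{1,x^b\}\le x^\sigma$ in Eq.~\eqref{prob}. This yields
\be
X_m\le C\lambda_mX\,(X/L_m)^{m-1-m\sigma}.
\label{key}
\ee
We use three choices of $\sigma$.

The choice $\sigma=b$ gives $X_m\le CXB_m(X)$. The first bound of Eq.~\eqref{holder} with $J=N'$ also gives $X_m\le CN'B_m(N')\le CpN'$, so $X=o(N')$. By Eq.~\eqref{B},
\be
X_m\le CXB_m(X),\qquad X_{m'}=o\big(XB_m(X)\big)\quad\text{for }m'>m.
\label{large}
\ee

If $ma\le1$ and $(k,m)\ne(2,2)$, we can take $\sigma=(m-1)/m$, or a slightly smaller value. These choices give
\be
X_m\le C\lambda_mX\min\{1,(X/L_m)^c\}.
\label{small}
\ee

The case $k=m=2$ needs a separate estimate. Consider the operator on $L^2(0,\infty)$ with kernel $\min\{1,(xy)^{-b}\}$. The unitary substitution $f(x)=x^{-1/2}F(\log x)$ turns it into a reflection composed with convolution by $e^{t/2}\min\{1,e^{-bt}\}$. Its norm is the integral of this function, which is $4/(3-\gamma)$.

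Fix $\delta>0$ and then a large constant $J$. The terms of $X_2$ with both indices above $J$ are bounded using this norm, Eq.~\eqref{ranks}, the monotonicity of the kernel and $\sum_i\beta_i^2\le X$. For the remaining terms we use the Cauchy--Schwarz inequality and $\sum_{i'}p(i,i')^2\le C\lambda_2^2$. The result is
\be
X_2\le(1+\delta)\frac{4\lambda_2}{3-\gamma}X+C_\delta\lambda_2\sqrt X .
\label{pairs}
\ee
By Eqs.~\eqref{small} and \eqref{pairs}, $X_m=o(X)$ whenever $ma\le1$ and $\lambda_m\to0$.

\section{The critical behavior of the $(k,n)$-core on scale-free hypergraphs}
\label{s:critical}

\subsection{The limiting equation and its threshold}

Fix $m\le m_r$. For a kernel $K$ as in Eq.~\eqref{caseW} or Eq.~\eqref{caseP}, or a constant multiple of one, consider
\be
\beta=\pi_{k-1}(T_K\beta),\qquad
T_K\beta(x)=\frac1{(m-1)!}\int K(x,x_2,\dots,x_m)\prod_{l=2}^m\beta(x_l)\,dx_l .
\label{limit}
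\ee
We admit functions $\beta:(0,\infty)\to[0,1]$ with $\|\beta\|=\int\beta(x)x^{-b}dx<\infty$. A subsolution is such a function with $\beta\le\pi_{k-1}(T_K\beta)$.

Let $K\le B\prod_lx_l^{-b}$. A subsolution obeys $T_K\beta\le Ux^{-b}$ with $U=B\|\beta\|^{m-1}/(m-1)!$. Equation~\eqref{integrals} then gives
\be
U\le \frac{B\,(IU^{\gamma-2})^{m-1}}{(m-1)!}.
\label{Ubound}
\ee
Since $(m-1)(\gamma-2)<1$, it follows that $U\le\bar U$, where $\bar U>0$ gives equality. Iterating Eq.~\eqref{limit} from $\pi_{k-1}(\bar Ux^{-b})$ produces a decreasing sequence. Its limit $\beta_K$ is a solution lying above every subsolution. It is continuous and nonincreasing, and it either vanishes identically or takes values in $(0,1)$. Put
\be
\Sigma[K]=\int_0^\infty\pi_k(T_K\beta_K)\,dx<\infty .
\ee

For $K=B\prod_lx_l^{-b}$ the starting function is already a solution, so $\Sigma[K]=I'\bar U^{\gamma-1}$, which is continuous in $B$. In the case of Eq.~\eqref{caseP} this gives
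\be
s\,\Sigma[K]=A_m .
\label{amplitude}
\ee

For the kernel of Eq.~\eqref{caseW}, write $\Sigma[K]=\Sigma_m(\lambda)$ and define
\be
\lambda_m^\star=\inf\{\lambda:\Sigma_m(\lambda)>0\}.
\ee
The function $\Sigma_m$ is nondecreasing. It is right-continuous, because a decreasing limit of solutions is a solution. The threshold is finite, because the function equal to $1/2$ on $(0,1)$ and to zero elsewhere is a subsolution for large $\lambda$.

Suppose that $(k,m)\ne(2,2)$ and that $\beta_K\ne0$. Set $\mathcal X=\int\beta_KT_K\beta_K$, which is positive and finite. The proof of Eq.~\eqref{small}, with integrals in place of sums, gives $1\le C\lambda\min\{1,\mathcal X^c\}$. Thus $\lambda\ge1/C$, and $\mathcal X$ stays bounded away from zero as $\lambda\downarrow\lambda_m^\star$. By dominated convergence,
\be
0<\lambda_m^\star<\infty,\qquad \Sigma_m(\lambda_m^\star)>0 .
\label{jump}
\ee
The limiting order parameter therefore jumps at the threshold.

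For $k=m=2$, the operator norm found above gives $\mathcal X\le4\lambda\mathcal X/(3-\gamma)$. Conversely, if $4\lambda/(3-\gamma)>1$, then $T_K$ restricted to a large interval $[1/R,R]$ has an eigenvalue above $1$, with a bounded positive eigenfunction. A small multiple of this eigenfunction is a subsolution. Hence in this case
\be
\lambda_2^\star=\frac{3-\gamma}4 .
\ee
This is the counterpart for the $2$-core of the transition in Ref.~\cite{tiny}.

\subsection{The cascade of transitions}
\label{s:cascade}

We can now state the main result. \emph{Under the assumptions of Sec.~\ref{s:scales}, the following statements hold whp.}
\begin{itemize}
\item[(i)] \emph{If $\limsup\lambda_{m_r}<\lambda_{m_r}^\star$, the core is empty.}
\item[(ii)] \emph{Let $m=m_j$ with $j\le r$. If $\lambda_m\to\lambda\in(\lambda_m^\star,\infty)$, then}
\be
\Sigma_m(\lambda-)-o(1)\le N_{kn}/L_m\le\Sigma_m(\lambda)+o(1).
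\ee
\emph{The two bounds agree for all but countably many $\lambda$.}
\item[(iii)] \emph{Let $m=m_j$ with $j\le r$. If $\lambda_m\to\infty$, and either $j=1$ or $\limsup\lambda_{m_{j-1}}<\lambda^\star_{m_{j-1}}$, then}
\be
N_{kn}=(1+o(1))A_m .
\ee
\end{itemize}
\emph{In (ii) and (iii), all but a vanishing fraction of the hyperedges of the core have cardinality $m$. In (iii), and in (ii) when the bounds agree, one component contains all but a vanishing fraction of its nodes.}

\emph{Two modifications are needed when $k=n=2$. If $m_r=2$, the conclusion of (i) is $N_{kn}\le(\log N)^C$. If $m_{j-1}=2$, the conclusions for (iii) hold when $\lambda_2\to0$, and otherwise are replaced by $N_{kn}\asymp A_m$.}

There are thus $r$ sharp thresholds,
\be
p_j=\lambda_{m_j}^\star L_{m_j}^{1-m_j}\asymp N^{-\eta_{m_j}},\qquad p_r\ll\dots\ll p_2\ll p_1 .
\ee
The next two subsections prove these statements.

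\subsection{Upper bound on the size of the core}

We first work on one scale. Let $m\le m_r$, take $s,K$ as in Eq.~\eqref{caseW} or Eq.~\eqref{caseP}, and suppose that
\be
X_{m'}=o(X)\quad\text{for all }m'<m.
\label{hyp}
\ee
We show that
\be
N_{kn}\le(\Sigma[K]+o(1))s,\qquad X_{m'}=o(s)\ \ (m'\ne m),\qquad
X=o(s)\ \text{ if }\beta_K=0 .
\label{onescale}
\ee

By Eqs.~\eqref{sizes}, \eqref{large} and \eqref{hyp}, either $X\le(\log N)^C$ or $B_m(X)\ge c$. Since $B_m(X)\asymp(X/s)^{ma-1}$, in both cases $X=O(s)$. Then $XB_m(X)=O(s)$, which gives the second assertion.

For the others, set $\beta_N(x)=\beta_{\lceil sx\rceil}$, $u_N(x)=u_{\lceil sx\rceil}$ and $t_N(x)=t_{m,\lceil sx\rceil}$, with value zero for $sx>N'$. Every subsequence has a further subsequence along which $\beta_N$ converges weak-$*$ in $L^\infty$ to some $\beta$. Equation~\eqref{holder} and $X=O(s)$ give, uniformly in $N$,
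\be
\int_{x\notin[1/R,R]}\beta_N(x)x^{-b}dx\le CR^{-c}.
\label{tight}
\ee
Thus $\|\beta\|<\infty$ and $t_N\le Cx^{-b}$. Together with the locally uniform convergence of the kernels, Eq.~\eqref{tight} also gives $t_N\to T_K\beta$ pointwise and $X_m/s\to\int\beta\,T_K\beta$.

The other cardinalities contribute $o(s)$ to Eq.~\eqref{MP} in total. Therefore
\be
\int\beta_N\,(u_N-t_N)_+\,dx\to0 .
\ee
Where $u_N\ge t_N+\delta$, we have $\beta_N\ge\pi_{k-1}(\delta)$. For each $\delta>0$ the measure of this set thus tends to zero. It follows that $\beta\le\pi_{k-1}(T_K\beta)$, so $\beta\le\beta_K$. It also follows that
\be
\limsup\int_{1/R}^R\pi_k(u_N)\,dx\le\Sigma[K].
\ee
Outside $[1/R,R]$, the integral of $\pi_k(u_N)\le\beta_Nu_N$ is at most $CR^{-c}+o(1)$. Letting $R\to\infty$ in Eq.~\eqref{sizes} proves the first assertion. If $\beta_K=0$, then $X_m=o(s)$, which proves the third.

It remains to check Eq.~\eqref{hyp} in each regime.

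In (ii), Eq.~\eqref{order} gives $\lambda_{m'}\to0$ for every $m'<m$, so Eq.~\eqref{hyp} holds.

In (iii), the same reasoning covers all smaller cardinalities except $m'=m_{j-1}$. Passing to a subsequence, we need only treat $\lambda_{m'}\to\lambda\in(0,\lambda_{m'}^\star)$. Apply Eq.~\eqref{onescale} first to $m'$ on the scale $L_{m'}$. It gives $X=o(L_{m'})$. Equation~\eqref{small} now gives $X_{m'}=o(X)$, so Eq.~\eqref{hyp} holds for $m$ too. With Eq.~\eqref{amplitude}, this is the required upper bound. If $k=m'=2$, Eq.~\eqref{pairs} gives instead $X_2\le\theta X+C\sqrt X$ with $\theta<1$. This is enough for the argument that $X=O(s)$.

In (i), by monotonicity in $p$ we may suppose that $\lambda_{m_r}\to\lambda\in(0,\lambda_{m_r}^\star)$. As above, $X_{m_r}=o(X)$, or $X_2\le\theta X+C\sqrt X$ if $k=m_r=2$. Every other cardinality has $\lambda_m\le N^{-c}$. If $ma\le1$, this gives $X_m=o(X)$. If $ma>1$, then $X_m\le CXB_m(X)\le CpX=o(X)$. Equation~\eqref{sizes} therefore gives $N_{kn}\le(\log N)^C$.

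We exclude a nonempty core of this size when $(k,m_r)\ne(2,2)$. For every cardinality,
\be
p(i_1,\dots,i_m)\le CpL_m^{m/k}\prod_li_l^{-1/k}\le N^{-c}\prod_li_l^{-1/k}.
\ee
For $\ell_m\le0$ the last step uses $p\le N^{-c}$. For $\ell_m>0$ it uses $pL_m^{m/k}=\lambda_mL_m^{m/k-m+1}$. The exponent of $L_m$ is negative unless $k=m=2$, and in that case $\lambda_2\le N^{-c}$.

In a core with $v$ nodes, choose $k$ hyperedges at each node. This gives a subhypergraph of minimum degree at least $k$ with $e$ hyperedges, where $v/\bar m\le e\le kv$. A given such subhypergraph is present with probability at most $N^{-ce}\prod_ii^{-1}$, the product running over its nodes. The expected number with $v\le(\log N)^C$ is at most
\be
\sum_v(1+\log N)^v\sum_{v/\bar m\le e\le kv}\big(\bar m\,v^{\bar m}N^{-c}\big)^e=o(1).
\ee
This proves (i).

\subsection{Lower bound and the giant component}

Take $m,s,K$ as in (ii) or (iii). For small $\delta>0$, let $\beta=\beta_{(1-\delta)K}$, which is nonzero, and let $u=(1-\delta)T_K\beta$. Choose $\theta<1$ with $\theta^{m-1}>1-\delta$. Choose $x_0>0$ so small that $\beta(x_0)>\theta\beta(0+)$. Let $\hat\beta=\theta\beta$ on $[1/R,R]$ and $\hat\beta=0$ elsewhere.

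As $R\to\infty$, the function $x^b|T_K\hat\beta-\theta^{m-1}T_K\beta|$ tends to zero uniformly, since $\|\beta\|<\infty$. On the other hand, $x^bT_K\beta$ is positive and nondecreasing. For large $R$ we thus have $T_K\hat\beta\ge u$ on $[x_0,\infty)$. For $x<x_0$, monotonicity gives $\pi_{k-1}(T_K\hat\beta(x))\ge\beta(x_0)>\theta\beta(x)$. Hence
\be
\hat\beta<\pi_{k-1}(T_K\hat\beta)\qquad\text{on }[1/R,R].
\ee

Divide $[1/R,R]$ into finitely many short intervals. By uniform continuity, the strict inequality persists when $\hat\beta$ and $K$ are replaced by sufficiently close step functions. We can choose the step kernel $\hat K$ positive and symmetric, with $\hat K+3\epsilon\le K$ for some $\epsilon>0$. The intervals define classes of nodes with $s/R\le i\le Rs$. The block hypergraph with
\be
M_\tau=\Big\lfloor s^{1-m}\hat K_\tau\prod_lN_{g_l}/m!\Big\rfloor
\ee
satisfies Eq.~\eqref{strict}. By Eq.~\eqref{blocklower}, its core has whp at least $s\int_{x_0}^R\pi_k(u)\,dx$ nodes, up to an arbitrarily small multiple of $s$.

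The Poisson version with kernel $\hat K+\epsilon$ contains this block hypergraph whp. Its expected numbers of hyperedges with a repeated node and of repeated hyperedges are $O(1)$. By independence of the Poisson counts, the probability of having neither is bounded away from zero. The lower bound therefore still holds whp after conditioning on this event. Under the conditioning, the sets of $m$ nodes are present independently, with probabilities at most $s^{1-m}(\hat K+\epsilon)$. This hypergraph can be coupled to lie inside the damaged hypergraph. The margin in $\hat K+3\epsilon\le K$ also leaves room for an independent reserve, containing each set of $m$ of these nodes with probability $\epsilon s^{1-m}$.

Every component of the core just constructed contains a cycle of the factor graph. For each fixed length the expected number of cycles is $O(1)$, so whp there are $o(s)$ components. Consider a division of these components into two groups, each with at least $\epsilon's$ nodes. The probability that no reserve hyperedge within the core joins the groups is at most $e^{-cs}$. There are only $2^{o(s)}$ divisions, and $\epsilon'>0$ is arbitrary. After the reserve is added, all but $o(s)$ of these nodes therefore lie in one component of the core.

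Let $x_0\to0$ and $R\to\infty$, and then $\delta\to0$. The largest component of the core has at least $(\Sigma_m(\lambda-)-o(1))L_m$ nodes in (ii), and at least $(1-o(1))A_m$ nodes in (iii). Together with the upper bounds, this proves the assertions on size and connectivity. Finally, the core has at least $cs$ hyperedges, and by Eq.~\eqref{onescale} only $o(s)$ of them have cardinality other than $m$. This completes the proof.

\subsection{Discussion of differences between distinct and repeated hyperedges}

For $j<r$, compare $p=(1-\delta)p_j$ with $p=(1+\delta)p_j$, for any fixed small $\delta>0$. The size of the core changes from order $A_{m_{j+1}}$ to order $L_{m_j}\asymp A_{m_j}$. For $\zeta=0$ the ratio is of order $N^{\Delta_j}$, where
\be
\Delta_j=\eta_{m_j}\Big(\frac1{1-m_{j+1}a}-\frac1{1-m_ja}\Big)>0 .
\ee
Equation~\eqref{exponents} gives
\be
\eta_{m+1}-\eta_m=\frac{\gamma-1}{m(m+1)}-(\gamma-2+\zeta).
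\ee
Suppose that all cardinalities from $n$ up to a sufficiently large $\bar m$ are present. Then $m_r$ is the least $m\ge n$ with $m(m+1)>(\gamma-1)/(\gamma-2+\zeta)$. For $n=2$ and $\zeta=0$, a second transition appears below $\gamma=11/5$ and a third below $\gamma=23/11$. Their number grows as $(\gamma-2)^{-1/2}$. Increasing $\zeta$ shortens the cascade. Table~\ref{tab} gives an example.

\begin{table}[h]
\caption{The cascade for $\gamma=29/14$, fixed $p_N$, cardinalities $2,\dots,\bar m$ with $\bar m\ge4$, and any $k\ge2$. Constant factors are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Threshold & Size just below & Size just above & Dominant cardinality above\\
\hline
$N^{-33/56}$ & $0$ & $N^{11/56}$ & $4$\\
$N^{-4/7}$ & $N^{17/77}$ & $N^{2/7}$ & $3$\\
$N^{-13/28}$ & $N^{47/112}$ & $N^{13/28}$ & $2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The cascade comes from the requirement that hyperedges be distinct. Suppose instead that each set $\alpha$ carries a Poisson number of hyperedges with mean $z_mN^{1-m}\prod_{i\in\alpha}w_i$. Equation~\eqref{fixed} is unchanged. The proof of (iii) for $j=1$ uses only $\sigma=b$ and applies to this model too. It gives $N_{kn}=(1+o(1))A_n$ whenever $p\to0$ and $A_n\ge N^c$. With repeated hyperedges, the prediction of Ref.~\cite{BD} therefore extends to every core of polynomial size. With distinct hyperedges it holds for $p\gg p_1$, and fails by a power of $N$ immediately below $p_1$.

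\section{Conclusions}
\label{s:end}

We have extended the theory of hypergraph $(k,n)$-core percolation to cores of vanishing density and applied it to scale-free hypergraphs. The core is born at $p\asymp N^{-\max_m\eta_m}$. It then undergoes one further sharp transition for each cardinality below the maximizing one. Between transitions its size follows Eq.~\eqref{Am}, with a different exponent on each branch. Only the last branch is visible in the limit of fixed damage.

Some questions remain open. We have proved that $\Sigma_m$ jumps at its threshold for $(k,m)\ne(2,2)$, but not that it has a square-root singularity there or that it has no further jumps. We have also left aside the finitely many values of $\gamma$ at which two cardinalities tie for the first transition. It would be interesting to learn which steps of the cascade survive when only some of the nodes of a hyperedge are essential \cite{anchor}.

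\end{document}
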